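# Complete timelike submanifolds of Lorentzian space forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a timelike geodesically complete spacetime can be isometrically immersed in some Minkowski space if and only if it is globally hyperbolic. This follows from a Hopf–Rinow theorem: timelike completeness and finiteness of the Lorentzian distance imply global hyperbolicity. We also prove Efimov's theorem for timelike surfaces in the three Lorentzian space forms, and solve Hilbert's problem in Lorentzian signature in every dimension. For $K<c$, the $n$-dimensional space form of curvature $K$ immerses isometrically in the $(2n-1)$-dimensional one of curvature $c$ exactly when $K=0$. If $K<0$, it does not immerse in any codimension.

## 1. Introduction

Which complete Lorentzian manifolds can be isometrically immersed in a given Lorentzian space form? The question is already interesting when the manifold has constant curvature $K$. Let $c$ be the curvature of the ambient space. For $K\ge c$ there are totally umbilical examples, and the problem is to describe the others. For $K=0$, $c=-1$ and surfaces in dimension three, this study was begun by Dajczer and Nomizu [DN] and carried out by León-Guzmán, Mira and Pastor [LMP].

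For $K<c$ the problem is one of existence. In the Riemannian case, Hilbert proved that $\mathbb H^2$ has no isometric immersion into $\mathbb R^3$, and Efimov [Ef] extended this to complete surfaces with $K\le-\varepsilon<0$. Whether $\mathbb H^n$ immerses in $\mathbb R^{2n-1}$ for $n\geq 3$ is a long-standing problem, see [Mo]. In the Lorentzian case, Schlenker [Sch] obtained an Efimov type theorem for spacelike surfaces. Timelike submanifolds of constant curvature have been studied in [Mil, BFT, AGM, Br], mainly through their structure equations. To our knowledge, no theorem like Efimov's was available for them.

The main difficulty is that geodesic completeness of a Lorentzian metric gives no compactness by itself. The usual substitute is global hyperbolicity, which in general neither implies completeness nor follows from it. Müller and Sánchez [MS] proved that every globally hyperbolic spacetime embeds isometrically in some Minkowski space $\mathbb L^N$. They also characterized the embeddable spacetimes by the existence of a steep temporal function, see also [Min2]. This class is larger: it contains every open subset of $\mathbb L^n$. On the other hand, Penrose [Pe] observed that certain complete plane waves cannot be embedded.

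Our main result is that, among complete spacetimes, there are no examples other than the globally hyperbolic ones. More precisely, we prove the following.

1. A timelike complete spacetime with finite Lorentzian distance is globally hyperbolic (Theorem 2). No curvature or causality condition is assumed.
2. A timelike complete spacetime immerses isometrically in some Minkowski or de Sitter space if and only if it is globally hyperbolic (Theorem 4). The immersion is not assumed to be proper. In particular, in any dimension and codimension, a complete timelike submanifold of these spaces cannot satisfy $\mathrm{Ric}(u,u)\ge\varepsilon>0$ for all unit timelike vectors $u$ (Corollary 6).

Our second objective is to settle the problems of Efimov and Hilbert. Here the anti-de Sitter space, and surfaces of positive curvature in de Sitter space, require separate arguments.

3. There is no complete timelike surface with $K\le c-\varepsilon$ and $|K|\ge\varepsilon$ in a $3$-dimensional Lorentzian space form of curvature $c$ (Theorem 11). When $K$ is negative, this holds in every codimension.
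4. For $K<c$, an isometric immersion between the Lorentzian space forms of dimensions $n$ and $2n-1$ exists exactly when $K=0$. If moreover $K<0$, there is none in any codimension (Theorem 12).

The closest earlier results to the first statement are due to Beem and Ehrlich. Beem [Be] studied a Lorentzian form of the Heine–Borel property, assuming global hyperbolicity. Beem and Ehrlich proved that a strongly causal spacetime is globally hyperbolic when *all* the metrics in its conformal class have finite distance, see [BEE, Ch. 4]. Our proof uses limits of almost maximizing curves and a function of Busemann type, as in the work of Eschenburg, Galloway and Horta [EG, GH] on the splitting theorem.

The paper is organized as follows. Section 2 contains the preliminaries. In Section 3 we prove the Hopf–Rinow theorem, and in Section 4 we apply it to isometric immersions. Section 5 treats timelike surfaces in anti-de Sitter and de Sitter spaces. In Section 6 we answer the Efimov and Hilbert questions, and point out two cases that remain open.

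## 2. The geometry of Lorentzian space forms

Manifolds are connected, and metrics and immersions are smooth. A *spacetime* is a time oriented Lorentzian manifold of signature $(-,+,\dots,+)$. *Complete* means geodesically complete. A timelike submanifold of a spacetime is a spacetime, and its normal bundle is spacelike.

We write $\mathbb M^N_1(c)$ for the complete simply connected Lorentzian manifold of dimension $N$ and curvature $c$. For $c=0,1,-1$ it is $\mathbb L^N$, the universal cover of the de Sitter space $\mathbb S^N_1\subset\mathbb L^{N+1}$, and the universal cover of the anti-de Sitter space $\mathbb H^N_1$. The last one is $\mathbb R\times\mathbb H^{N-1}$ with the metric

$$-\cosh^2 r\,dt^2+g_{\mathbb H^{N-1}},\tag{2.1}$$

where $r$ is the distance to a fixed point of $\mathbb H^{N-1}$. In dimension $n$ and constant curvature $K$, a unit timelike vector $u$ has $\mathrm{Ric}(u,u)=-(n-1)K$. On any Lorentzian surface, $\mathrm{Ric}(u,u)=-K$.

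We shall use the isometric immersion $\mathbb L^m\to\mathbb S_1^{2m-1}$ given, with $\lambda=\sqrt m$, by

$$y\mapsto\frac1\lambda\big(\sinh\lambda y_0,\cosh\lambda y_0,\cos\lambda y_1,\sin\lambda y_1,\dots,\cos\lambda y_{m-1},\sin\lambda y_{m-1}\big).\tag{2.2}$$

Let $M$ be a spacetime, and fix a complete Riemannian metric $h$ on it. Causal curves are locally Lipschitz and future directed, and $L(\gamma)$ is the Lorentzian length. We write $p\ll q$ if a timelike curve goes from $p$ to $q$, and $J^\pm$ for the causal future and past. The *Lorentzian distance* $d(p,q)\in[0,\infty]$ is the supremum of the lengths of the causal curves from $p$ to $q$, or zero if there are none.

The spacetime is *globally hyperbolic* if it has no closed causal curves and all the sets $J^+(p)\cap J^-(q)$ are compact [BS].

The following facts can be found in [BEE, Chs. 4, 11, 14], [EG] and [Min1]. The first three hold in every spacetime.

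- **(F1)** The function $d$ is lower semicontinuous.
- **(F2)** Let $\gamma_k:[0,a_k]\to M$ be causal curves starting at a fixed point and parametrized by $h$-arc length. If the $a_k$ are bounded, a subsequence converges uniformly, after a linear change of parameter, to a causal or constant curve. If $a_k\to\infty$, a subsequence converges locally uniformly to a future inextendible causal curve $\gamma:[0,\infty)\to M$, and
$$L(\gamma|_{[0,a]})\ge\limsup_k L(\gamma_k|_{[0,a]})\qquad\text{for all }a>0.$$
- **(F3)** A causal curve whose length equals the distance between its endpoints is, up to parametrization, a timelike or null geodesic.
- **(F4)** If $M^n$ is globally hyperbolic, then $d$ is finite. If in addition $\mathrm{Ric}(u,u)\ge(n-1)\kappa^2$ for all unit timelike $u$, with $\kappa>0$, then $d\le\pi/\kappa$.

## 3. A Hopf–Rinow theorem

In a complete Riemannian manifold, bounded sets are relatively compact. The next theorem is a Lorentzian version of this fact.

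**Theorem 1.** *Let $M$ be a future timelike geodesically complete spacetime. Let $p\ll p_0$, let $C<\infty$, and put $E=\{q: d(p,q)\le C\}$. Then the causal curves that start at $p_0$ and end in $E$ have uniformly bounded $h$-length. In particular, $J^+(p_0)\cap E$ is relatively compact.*

*Proof:* Suppose that these $h$-lengths are unbounded. Let $\alpha:[0,1]\to M$ be a smooth timelike curve from $p$ to $p_0$. For $s\in[0,1]$ and $k>0$, define

$$B_k(s)=\sup\{L(\gamma):\ \gamma\text{ is a causal curve from }\alpha(s)\text{ to }E\text{ of }h\text{-length}\ge k\}.$$

Such curves exist, since we may follow $\alpha$ up to $p_0$ first. Putting an arc of $\alpha$ in front of a curve increases both of its lengths. Hence $B_k$ is non-increasing in $s$, and $0\le B_k\le B_k(0)\le C$.

It is also non-increasing in $k$, so $B=\lim_{k\to\infty}B_k$ is a bounded monotone function on $[0,1]$. By Lebesgue's theorem, we can fix $s_0\in(0,1)$ at which $B$ has a finite derivative. Put $z=\alpha(s_0)$.

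Choose causal curves $\gamma_k:[0,a_k]\to M$ from $z$ to $E$, parametrized by $h$-arc length, with $a_k\ge k$ and $L(\gamma_k)\to B(s_0)$. By (F2), we may assume that they converge to a future inextendible causal curve $\gamma$ starting at $z$. We claim that

$$B(s)\ \ge\ B(s_0)+d(\alpha(s),\gamma(a))-L(\gamma|_{[0,a]})\qquad\text{for }s\le s_0,\ a>0.\tag{3.1}$$

If $d(\alpha(s),\gamma(a))=0$, this follows from monotonicity. Otherwise, let $0<\ell<d(\alpha(s),\gamma(a))$. By (F1), for large $k$ there is a causal curve of length greater than $\ell$ from $\alpha(s)$ to $\gamma_k(a)$. Continue it by $\gamma_k|_{[a,a_k]}$. The resulting curve ends in $E$ and has $h$-length at least $k-a$. Therefore

$$B_{k-a}(s)\ge \ell+L(\gamma_k)-L(\gamma_k|_{[0,a]}).$$

Letting $k\to\infty$, using (F2), and then letting $\ell$ increase, we obtain (3.1).

For $s=s_0$, inequality (3.1) gives $L(\gamma|_{[0,a]})=d(z,\gamma(a))$ for all $a$. So, by (F3), $\gamma$ is a timelike or null geodesic up to parametrization. We rule out both cases.

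By (F1),

$$L(\gamma|_{[0,a]})=d(z,\gamma(a))\le\liminf_k d(z,\gamma_k(a))\le\liminf_k d(p,\gamma_k(a_k))\le C.$$

Thus $\gamma$ is future inextendible and has finite length. By completeness, it is not timelike.

Assume that $\gamma$ is null. Let $U$ be a convex normal neighbourhood of $z$, and take $a>0$ with $\gamma([0,a])\subset U$ and $x:=\gamma(a)\ne z$. Then $x=\exp_z v$ for a future null vector $v$. For $s$ near $s_0$, put

$$F(s)=-\big\langle\exp_x^{-1}\alpha(s),\exp_x^{-1}\alpha(s)\big\rangle.$$

We have $F(s_0)=0$, and the Gauss lemma gives $F'(s_0)=2\langle v,\alpha'(s_0)\rangle<0$. Hence, for $s<s_0$ close to $s_0$, the geodesic in $U$ from $\alpha(s)$ to $x$ is future timelike, and its length satisfies $\sqrt{F(s)}\ge\delta\sqrt{s_0-s}$ for some $\delta>0$. Since $L(\gamma|_{[0,a]})=0$, inequality (3.1) yields

$$B(s)-B(s_0)\ge\delta\sqrt{s_0-s}.$$

This contradicts the choice of $s_0$. $\Box$

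**Theorem 2 (Lorentzian Hopf–Rinow theorem).** *A future timelike geodesically complete spacetime is globally hyperbolic if and only if its Lorentzian distance is finite.*

*Proof:* One implication is in (F4). Assume that $d$ is finite. Given $p_0$ and $q$, choose $p\ll p_0$ and apply Theorem 1 with $C=d(p,q)$. It follows that the causal curves from $p_0$ to $q$ have bounded $h$-length.

Taking $q=p_0$, we see that there are no closed causal curves, since such a curve could be traversed any number of times.

In general, $J^+(p_0)\cap J^-(q)$ is the union of the causal curves from $p_0$ to $q$, so it is $h$-bounded. If points $x_k$ of this set converge to $x$, choose such curves through the $x_k$. By (F2), a subsequence converges to a causal or constant curve from $p_0$ to $q$ through $x$. So the set is closed, and therefore compact. $\Box$

**Remark 3.** Null completeness would not be enough. Consider $\mathbb R^2\setminus\{0\}$ with the metric

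$$\big(1+(t^2+x^2)^{-1/2}\big)(-dt^2+dx^2).$$

It is null complete, because the conformal factor has infinite integral along every inextendible null half-line. Its distance is finite, because $\sqrt{1+1/|t|}$ is locally integrable. It is not globally hyperbolic.

## 4. Isometric immersions into $\mathbb L^N$ and $\mathbb S_1^N$

We can now characterize the complete spacetimes that immerse in Minkowski or de Sitter space.

**Theorem 4 (Characterization of complete examples).** *Let $M$ be a timelike geodesically complete spacetime. The following statements are equivalent:*

1. *$M$ is globally hyperbolic.*
2. *$M$ admits an isometric embedding into some $\mathbb L^N$.*
3. *$M$ admits an isometric immersion into some $\mathbb L^N$.*
4. *$M$ admits an isometric immersion into some $\mathbb S^N_1$.*
5. *$M$ admits an isometric immersion into some globally hyperbolic spacetime.*

*Proof:* The implication $(1)\Rightarrow(2)$ is the theorem of Müller and Sánchez [MS], and $(2)\Rightarrow(3)$ is trivial. Composition with (2.2) gives $(3)\Rightarrow(4)$. Since $\mathbb S_1^N$ is globally hyperbolic, $(4)\Rightarrow(5)$.

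Let $f:M\to\overline M$ be as in (5). We may assume that $f$ preserves the time orientation. It maps causal curves to causal curves of the same length, so

$$d(p,q)\le\overline d(f(p),f(q))<\infty.\tag{4.1}$$

By Theorem 2, $M$ is globally hyperbolic. $\Box$

A complete timelike submanifold need not be properly immersed, as the timelike cylinder over a bounded spiral of infinite length shows. It does, however, inherit the Cauchy hypersurfaces of the ambient space.

**Proposition 5.** *Let $f:M\to\overline M$ be an isometric immersion of a timelike geodesically complete spacetime into a globally hyperbolic one. Then $f$ maps inextendible causal curves to inextendible causal curves. Hence the preimage of any smooth spacelike Cauchy hypersurface is a Cauchy hypersurface.*

*Proof:* Let $\eta:[0,\infty)\to M$ be a future inextendible causal curve. It has infinite $h$-length. Suppose that $f\circ\eta$ has a future endpoint $\bar x$, and choose $p\ll\eta(0)$ and $\bar q\gg\bar x$. By (4.1),

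$$d(p,\eta(t))\le\overline d(f(p),\bar q)<\infty$$

for all large $t$. This contradicts Theorem 1. The argument for the past direction is the same. $\Box$

**Corollary 6.** *Let $M$ be a timelike geodesically complete spacetime, isometrically immersed in $\mathbb L^N$, in $\mathbb S^N_1$, or in any other globally hyperbolic spacetime. Then*

$$\inf\{\mathrm{Ric}(u,u):\ \langle u,u\rangle=-1\}\le0.$$

*Proof:* By Theorem 4, $M$ is globally hyperbolic. If the infimum were positive, (F4) would bound the lengths of all timelike geodesic segments. This contradicts completeness. $\Box$

The bound is attained by $\mathbb L^n$. As an application, no timelike complete solution of the Einstein equations with negative cosmological constant, and with matter satisfying the strong energy condition, can be isometrically immersed in a Minkowski space.

## 5. Timelike surfaces in $\mathbb H^N_1$ and $\mathbb S^3_1$

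Anti-de Sitter space does not have finite distance, so Section 4 does not apply to it. We use instead the rate of growth of the factor $\cosh r$ in (2.1).

**Theorem 7.** *A complete Lorentzian surface with $K\le-\kappa^2$, where $\kappa>1$, admits no isometric immersion into $\mathbb H^N_1$ or its universal cover, for any $N$.*

*Proof:* Take a unit speed timelike geodesic with parameter $\tau\in\mathbb R$, and the unit speed spacelike geodesics orthogonal to it, with parameter $\rho\in\mathbb R$. The metric pulls back to

$$d\rho^2-j^2d\tau^2,\qquad j_{\rho\rho}=-Kj,\quad j(0,\tau)=1,\quad j_\rho(0,\tau)=0.$$

By Sturm comparison, $j\ge\cosh\kappa\rho$, so this is a Lorentzian metric on all of $\mathbb R^2$. An isometric immersion of the surface would give one of this plane into (2.1). We regard $t$ and $r$ as functions of $(\rho,\tau)$. Since $dt$ does not vanish on causal vectors, we may assume that $t_\tau>0$, and the level curves of $t$ are spacelike.

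Fix $R>0$ and $\tau_0\in[0,1]$. The level curve of $t$ through $(R,\tau_0)$ is a graph $\tau=\tau(\rho)$, and

$$|d\tau/d\rho|<1/j\le1/\cosh\kappa\rho.$$

As $\int_0^\infty d\rho/\cosh\kappa\rho<2$, it reaches the segment $I=\{0\}\times[-2,3]$. Its length between $I$ and $(R,\tau_0)$ is at most $R$. Since $t$ is constant on it, this is also the length of its projection to $\mathbb H^{N-1}$. Therefore, with $r_0=\max_I r$,

$$t(0,-2)\le t(R,\tau_0)\le t(0,3),\qquad r(R,\tau_0)\le r_0+R.\tag{5.1}$$

On the other hand, evaluating (2.1) on the image of $\partial_\tau$ gives $t_\tau\ge j/\cosh r$. Integrating over $\{R\}\times[0,1]$ and using (5.1), we get

$$t(0,3)-t(0,-2)\ \ge\ t(R,1)-t(R,0)\ \ge\ \frac{\cosh\kappa R}{\cosh(r_0+R)}.$$

The right-hand side is unbounded as $R\to\infty$, which is a contradiction. $\Box$

We turn to surfaces of positive curvature in de Sitter space. Here the codimension must play a role, because $\mathbb M^2_1(K)$ immerses in $\mathbb L^3$ for every $K>0$, and hence in $\mathbb S^5_1$ by (2.2).

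**Theorem 8.** *There is no complete timelike surface in $\mathbb S^3_1$ with $\varepsilon\le K\le1-\varepsilon$ for some $\varepsilon>0$.*

The proof is an integral argument in the spirit of Heinz [He]. Assume that such a surface exists. Using the timelike geodesics orthogonal to a spacelike geodesic, we pull the immersion back to $\mathbb R^2$ with the metric

$$-d\tau^2+j^2dx^2,\qquad j_{\tau\tau}=Kj,\quad j(0,x)=1,\quad j_\tau(0,x)=0.$$

We have $j\ge1$. We write symmetric tensors as matrices in the orthonormal frame $e_0=\partial_\tau$, $e_1=\partial_x/j$. The Gauss equation reads

$$\det II=1-K\ge\varepsilon,\tag{5.2}$$

so we can choose the unit normal for which the second fundamental form $II$ is positive definite.

From now on we work in the region $\tau\ge1$. The function $k=j_\tau/j$ satisfies $k_\tau=K-k^2$ and vanishes at $\tau=0$. Hence

$$\mu\le k\le1,\qquad \mu:=\sqrt\varepsilon\tanh\sqrt\varepsilon.$$

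Since we have no control of $j_x$, we replace $x$ by the arc length along the curves $\tau=\mathrm{const}$. Put

$$\sigma=\int_0^xj\,dx,\qquad P=e_0(\sigma)=\int_0^xkj\,dx,\qquad Q=e_0(P)=\int_0^xKj\,dx.$$

Then $(\tau,\sigma)$ are coordinates ranging over $[1,\infty)\times\mathbb R$, and the area form is $d\tau\wedge d\sigma$. The functions $P$ and $Q$ have the sign of $\sigma$, and

$$\mu|\sigma|\le|P|\le|\sigma|,\qquad|Q|\le|\sigma|.\tag{5.3}$$

The connection is given by $\nabla_{e_0}e_i=0$, $\nabla_{e_1}e_0=ke_1$ and $\nabla_{e_1}e_1=ke_0$. Since $e_1(\sigma)=1$, we obtain

$$\nabla d\tau=\begin{pmatrix}0&0\\0&-k\end{pmatrix},\qquad\nabla d\sigma=\begin{pmatrix}Q&0\\0&-kP\end{pmatrix}.\tag{5.4}$$

We need two lemmas.

**Lemma 9.** *Let $\xi$ be a $1$-form and let $S$ be the symmetric part of $\nabla\xi$. Put $X=\xi(e_1)e_0-\xi(e_0)e_1$ and $\omega=II(X,\cdot)$. Then*

$$d\omega=-D\,d\tau\wedge d\sigma,\qquad D=S_{00}II_{11}+S_{11}II_{00}-2S_{01}II_{01}.$$

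*Where $S$ is positive semidefinite, $D\ge2\sqrt{\varepsilon\det S}$.*

*Proof:* By the Codazzi equation,

$$d\omega(e_0,e_1)=II(\nabla_{e_0}X,e_1)-II(\nabla_{e_1}X,e_0).$$

The field $X$ is determined by $\iota_X(d\tau\wedge d\sigma)=\xi$, and the area form is parallel. So $\nabla_YX=(\nabla_Y\xi)(e_1)e_0-(\nabla_Y\xi)(e_0)e_1$, and the formula follows.

Finally, $D$ is the trace of the product of $S$ with the adjugate matrix of $II$. If $S\ge0$, this product has non-negative eigenvalues, so $D\ge2\sqrt{\det S\det II}$. We conclude by (5.2). $\Box$

**Lemma 10.** *There are a number $\sigma_2>1$ and smooth functions $a,b:\mathbb R\to\mathbb R$ with the following properties:*

- *i) $a$ is even, positive on $(-\sigma_2,\sigma_2)$ and zero elsewhere.*
- *ii) $b$ is odd, zero on $[-1,1]$ and positive on $(1,\infty)$.*
- *iii) For $\xi=-a(\sigma)d\tau-b(\sigma)d\sigma$, the tensor $S$ is positive semidefinite on $\{\tau\ge1\}$.*
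- *iv) There is $\delta>0$ such that $\det S\ge\delta$ whenever $\tau\geq 1$ and $1/2\le|\sigma|\le1$.*

*Proof:* By (5.4), $S=S'[a]+S''[b]$, where

$$S'[a]=\begin{pmatrix}-a'P&-a'/2\\-a'/2&ak\end{pmatrix},\qquad S''[b]=\begin{pmatrix}-b'P^2-bQ&-b'P\\-b'P&-b'+bkP\end{pmatrix}.$$

The estimates below use only (5.3) and $\mu\le k\le1$, so they are uniform in $\tau$.

For $a_0=e^{-\mu^2\sigma^2}$, the diagonal entries of $S'[a_0]$ are non-negative, and

$$\det S'[a_0]=a_0^2\mu^2(2k\sigma P-\mu^2\sigma^2)\ge a_0^2\mu^4\sigma^2.\tag{5.5}$$

So $S'[a_0]$ is positive semidefinite. It is uniformly positive definite when $\sigma$ ranges over a compact subset of $\mathbb R\setminus\{0\}$.

Next, fix a function $b_0$ satisfying ii), with $b_0=e^{-\sigma}$ for $\sigma\ge2$. For $|\sigma|\ge2$,

$$e^{|\sigma|}S''[b_0]=\begin{pmatrix}P^2-|Q|&P\\P&1+k|P|\end{pmatrix}.$$

The last diagonal entry of this matrix is positive, and its trace is at most $1+|\sigma|+\sigma^2$. Its determinant is

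$$k|P|^3-|Q|-k|PQ|\ \ge\ \mu^4|\sigma|^3-|\sigma|-\sigma^2.$$

Hence there is $\sigma_1\ge2$ such that $S''[b_0]\ge e^{-|\sigma|}\,\mathrm{Id}$ for $|\sigma|\ge\sigma_1$.

Put $b=\eta b_0$, with $\eta>0$ so small that $S'[a_0]+S''[b]\ge0$ for $1\le|\sigma|\le\sigma_1$. This inequality then holds for all $\sigma$.

It remains to cut off $a_0$. Let $\chi$ be a smooth function that is zero on $(-\infty,0]$, positive on $(0,\infty)$ and equal to $1$ on $[1,\infty)$. For $\sigma_2>\sigma_1+1$, put $a=\chi(\sigma_2-|\sigma|)\,a_0$. Then $S'[a]=S'[a_0]$ for $|\sigma|\le\sigma_2-1$, and $S'[a]=0$ for $|\sigma|\ge\sigma_2$.

In between, the entries of $S'[a]$ are $O\big(\sigma_2^2e^{-\mu^2(\sigma_2-1)^2}\big)$, while $S''[b]\ge\eta e^{-\sigma_2}\,\mathrm{Id}$. So iii) holds if $\sigma_2$ is large. Property iv) follows from (5.5). $\Box$

*Proof of Theorem 8:* Let $\xi$ be as in Lemma 10, and let $X$, $\omega$, $D$ be as in Lemma 9. On $(-\sigma_2,\sigma_2)$, define

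$$H(\sigma)=\int_0^\sigma \frac ba.$$

This function is even, vanishes on $[-1,1]$ and is strictly increasing on $[1,\sigma_2)$. It tends to $\infty$ at $\sigma_2$, because $a$ is smooth, $a(\sigma_2)=0$ and $b(\sigma_2)>0$. Hence, for $T>1$, the domain

$$\Omega_T=\{|\sigma|<\sigma_2,\ 1\le\tau\le T-H(\sigma)\}$$

is compact and contains $[1,T]\times[-1,1]$. It is bounded by an arc $\Gamma_-$ of the line $\tau=1$ and an arc $\Gamma_+$ of the curve $\tau+H(\sigma)=T$. We orient both arcs by increasing $\sigma$.

Since $\xi=-a\,d(\tau+H(\sigma))$ and $\xi(X)=0$, the field $X$ is tangent to $\Gamma_+$. It is positively oriented, because $d\sigma(X)=a>0$. As $\omega(X)=II(X,X)>0$, we get $\int_{\Gamma_+}\omega\ge0$. Stokes' theorem and the two lemmas now give

$$2\sqrt{\varepsilon\delta}\,(T-1)\ \le\ \int_{\Omega_T}D\,d\tau\,d\sigma\ =\ \int_{\Gamma_-}\omega-\int_{\Gamma_+}\omega\ \le\ \int_{\{\tau=1,\ |\sigma|\le\sigma_2\}}|\omega|.$$

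The last term is finite and does not depend on $T$. Letting $T\to\infty$, we reach a contradiction. $\Box$

## 6. The Efimov and Hilbert questions

The Lorentzian versions of the two classical problems of the introduction are the following.

- **Q1:** *Can the curvature of a complete timelike surface in $\mathbb M^3_1(c)$ stay below $c$, and bounded away from both $c$ and $0$?*
- **Q2:** *For which $n,N,K,c$ is there an isometric immersion $\mathbb M^n_1(K)\to\mathbb M^N_1(c)$? In particular, is there one with $K<c$ and $N=2n-1$?*

The answer to Q1 is negative.

**Theorem 11 (Efimov's theorem for timelike surfaces).** *Let $\varepsilon>0$. There is no complete timelike surface in $\mathbb M^3_1(c)$, or in any of its quotients, with $K\le c-\varepsilon$ and $|K|\ge\varepsilon$. If $K$ is negative, there is no such surface in $\mathbb M_1^N(c)$ for any $N$.*

*Proof:* We pass to universal covers and rescale so that $c\in\{-1,0,1\}$. The curvature $K$ has constant sign. If it is negative, we apply Corollary 6 for $c\ge0$ and Theorem 7 for $c=-1$. If it is positive, then $c=1$ and we apply Theorem 8. $\Box$

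Both thresholds are sharp. Totally geodesic surfaces have $K=c$, and (2.2) gives a complete flat surface in $\mathbb S^3_1$.

For Q2 we need Cartan's theorem on exteriorly orthogonal forms, in the following version [Mo, Theorem 1]. Let $V$ be a real vector space of dimension $n$, let $W$ be a Euclidean space, and let $\beta:V\times V\to W$ be symmetric and bilinear. Assume that $\beta(X,\cdot)\ne0$ for $X\neq0$, and that

$$\langle\beta(X,Y),\beta(Z,U)\rangle=\langle\beta(X,U),\beta(Z,Y)\rangle.\tag{6.1}$$

Then $\dim W\ge n$. If equality holds, then

$$\beta=\sum_{i=1}^n(\varphi_i\otimes\varphi_i)\,w_i\tag{6.2}$$

for a basis $\{\varphi_i\}$ of $V^*$ and an orthonormal basis $\{w_i\}$ of $W$. Note that no inner product on $V$ is involved.

**Theorem 12 (Hilbert's problem).** *Let $n\ge2$, and let $N_0$ be the least $N$ for which there is an isometric immersion $\mathbb M^n_1(K)\to\mathbb M^N_1(c)$.*

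1. *If $K=c$, then $N_0=n$. If $K>c$, then $N_0=n+1$.*
2. *If $K=0<c$, then $N_0=2n-1$.*
3. *If $0<K<c$, then $N_0$ is $2n$ or $2n+1$.*
4. *If $K<c$ and $K<0$, there is no isometric immersion for any $N$.*

*In particular, for $K<c$ there is an isometric immersion $\mathbb M^n_1(K)\to\mathbb M_1^{2n-1}(c)$ if and only if $K=0$.*

Items (1) and (2) are classical, and are included to give the full picture. When $c\ge0$, item (4) also follows directly from (4.1) and the well-known fact that anti-de Sitter space has infinite distance.

*Proof:* Item (1) is given by the totally umbilical hypersurfaces. For (4), we apply Theorem 11 to a complete totally geodesic timelike surface of $\mathbb M^n_1(K)$.

In (2) and (3) we may assume that $c=1$. The upper bounds come from (2.2). For $K>0$, we compose it with the umbilical immersion $\mathbb M^n_1(K)\to\mathbb L^{n+1}$.

For the lower bounds, consider an isometric immersion into $\mathbb M_1^N(1)$, with induced metric $g$ and vector-valued second fundamental form $II$. Let $W$ be the orthogonal sum of the normal bundle and a trivial line bundle. It is a Euclidean bundle of rank $N-n+1$. Put

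$$\beta=\big(II,\sqrt{1-K}\,g\big).$$

The Gauss equation is (6.1), and $\beta(X,\cdot)\neq0$ for $X\ne0$ because $g$ is non-degenerate. Hence $N\ge2n-1$. This proves (2).

It remains to exclude $N=2n-1$ when $K>0$. For $n=2$ this follows from Theorem 8. So let $n\ge3$. Then $\mathbb M^n_1(K)$ is the de Sitter space itself, and contains a compact spacelike hypersurface $\Sigma$.

At every point we have (6.2). Since the last component of $\beta$ is a multiple of $g$, the basis dual to $\{\varphi_i\}$ is $g$-orthogonal, and none of its vectors is null.

The lines spanned by these vectors vary smoothly. Indeed, extend $\sum w_i$ and $\sum i\,w_i$ from a given point to local sections $w$, $w'$. Near that point, the form $\langle\beta,w\rangle$ is positive definite, the form $\langle\beta,w'\rangle$ has simple eigenvalues with respect to it, and our lines are the eigenlines. By simple connectivity, they are spanned by a global orthonormal frame $e_1,\dots,e_n$. We can write

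$$\beta(e_i,\cdot)=\eta_i\,w_i,$$

where the $1$-form $\eta_i$ is a nowhere vanishing multiple of $g(e_i,\cdot)$.

As in the Riemannian case [Mo], the forms $\eta_i$ are closed. To see this, note that the Codazzi equation for $\beta$ gives

$$d^\nabla(\eta_iw_i)(X,Y)=\beta(\nabla_Xe_i,Y)-\beta(\nabla_Ye_i,X).$$

The right-hand side is orthogonal to $w_i$, because $\nabla e_i$ is a combination of the $e_l$ with $l\ne i$. The $w_i$-component of the left-hand side is $d\eta_i(X,Y)$, because $w_i$ has unit length.

Choose $i$ with $e_i$ spacelike. Then $\eta_i=du$ for a global function $u$ whose gradient is everywhere spacelike and non-zero. At a maximum of $u|_\Sigma$ this gradient is normal to $\Sigma$, so it is timelike or zero. This contradiction proves (3). $\Box$

**Remark 13.** Two cases are left open. We do not decide between $2n$ and $2n+1$ in item (3) of Theorem 12. Also, for anti-de Sitter targets and variable curvature we have treated only surfaces. We do not know whether every complete timelike submanifold $M^n$ of $\mathbb H_1^N$, with $n\geq 3$, satisfies $\inf\mathrm{Ric}(u,u)\le n-1$ over its unit timelike vectors.
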